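\documentclass[aps,pra,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Quantum ground states of chiral Jaynes-Cummings rings and the smallest
frustrated superradiant cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-energy states of a Jaynes-Cummings (JC) ring with complex
hopping, for any number $L\geq3$ of sites, without a mean-field approximation.
An exact operator identity bounds the ground-state energy, the condensate, and
the current at every atom-cavity frequency ratio $\eta$. For large $\eta$ we
derive the low-lying spectrum with controlled errors, including the critical
region. These results revise the mean-field phase diagram of the JC trimer. Its
current-free frustrated phase is an unstable stationary point. The true ground
state is chiral even for real positive hopping, and at large but finite $\eta$
it is an exact doublet whenever the excitation number is not a multiple of
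three. We also prove that the mean-field photon density cannot break a symmetry
in any three-site JC cluster. Four sites suffice: we solve a tetrahedron in
which one cavity spontaneously becomes brighter than the other three at every
coupling above threshold.
\end{abstract}
\maketitle

\section{Introduction}

A few coupled cavities, each containing one atom, can undergo a superradiant
transition when the atomic frequency is much larger than the cavity frequency.
On a triangle the hopping energies cannot in general all be minimized. In Rabi
and Dicke systems this produces frustrated and chiral phases with unusual
critical exponents~\cite{Zhang2021,Zhao2022}. Recent work has extended these
phases to large lattices~\cite{Lee2026} and to lossy anisotropic
trimers~\cite{Ni2026}. In all these cases the counterrotating terms pin the
phase of each cavity field.

The Jaynes-Cummings (JC) interaction leaves that phase free. Hwang and Plenio
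found the resulting Goldstone mode for one and two sites~\cite{Hwang2016}.
Zhang \emph{et al.} found it in the Tavis-Cummings trimer, which has the same
mean-field energy as the JC trimer~\cite{Zhang2023}. Jiang \emph{et al.} studied
the JC trimer with hopping $Je^{i\theta}$ by solving the mean-field equations,
in part numerically~\cite{Jiang2025}. They reported a uniform superradiant phase
(USP) for $|\theta|>2\pi/3$ and a chirally frustrated phase (CFSP) for
$0<|\theta|<2\pi/3$. At $\theta=0$ they reported a sixfold degenerate frustrated
phase (FSP) with real, unequal fields and no current. The CFSP and FSP were found
to be gapped, with the exponents of the Rabi triangle.

Here we treat the full quantum Hamiltonian on a ring of any length. We obtain
explicit bounds at every frequency ratio, and the low-lying spectrum and quantum
numbers at large finite frequency ratio. The threshold and the first-order lines
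of Ref.~\cite{Jiang2025} are confirmed. The FSP is replaced by two states of
opposite chirality, and every superradiant phase becomes gapless. We then show
that a frustrated phase with unequal photon numbers does exist without
counterrotating terms, and that it first appears with four sites.

Our work is related to three other lines of research. Finite-frequency bounds
were recently obtained for a single Rabi model~\cite{Unanyan2026}. The polariton
description of JC lattices is standard~\cite{Koch2009}; we supply an error
estimate that holds uniformly up to macroscopic occupation. Competing flow
states at half a flux quantum, and their dependence on the filling, are known in
Bose-Hubbard rings~\cite{Hallwood2006,Gallemi2016}. In the JC ring the filling
is set by the coupling strength.

Section~II defines the model and gives the phase diagram. Sections~III and~IV
treat the normal and superradiant phases. Section~V determines the smallest
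cluster with a symmetry-breaking photon density, and Sec.~VI treats the current.
Section~VII concludes. The two appendixes prove the spectral formulas.

\section{Model}

We consider $L$ JC sites,
\begin{equation}
H=\sum_{m,n}h_{mn}a_m^\dagger a_n+\sum_n\left[\omega_0\sigma_n^+\sigma_n^-
+g(a_n^\dagger\sigma_n^-+\sigma_n^+a_n)\right],
\end{equation}
where $\omega_0,g>0$ and $h$ is positive definite with diagonal $\omega_c$. The
vacuum has energy zero. We write $\eta=\omega_0/\omega_c$ and
$g_1=g/\sqrt{\omega_0\omega_c}$, and take the limit $\eta\to\infty$ at fixed $h$.

Let $\omega$ be the lowest eigenvalue of $h$ and $\kappa$ its distance to the
next distinct eigenvalue. If $G$ counts the photons outside the lowest
eigenspace, then
\begin{equation}
T\equiv\sum_{m,n}(h-\omega)_{mn}a_m^\dagger a_n\geq\kappa G .
\end{equation}
The sum $N_{\rm tot}$ of the operators $N_n=a_n^\dagger a_n+\sigma_n^+\sigma_n^-$
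is conserved. We denote its value by $K$ and set $\nu=K/L$. We also define
\begin{equation}
\delta=\omega_0-\omega,\qquad \Delta_m=\sqrt{\delta^2+4g^2m},\qquad
e(m)=\omega m+\tfrac12(\delta-\Delta_m),\qquad \Delta\equiv\Delta_\nu .
\end{equation}

A ring has $L\geq3$ and $h_{n,n+1}=Je^{i\theta}$ with $0<2J<\omega_c$. The modes
defined by $a_n=L^{-1/2}\sum_pe^{-inp}\tilde a_p$ have frequencies
$\omega_c+2J\cos(\theta-p)$ and occupations $\tilde n_p$. The total momentum $P$
is conserved modulo $2\pi$. A lowest mode $q$ satisfies
\begin{equation}
\theta-q=\pi+\varphi \pmod{2\pi},\qquad |\varphi|\leq\pi/L,\qquad
\omega=\omega_c-2J\cos\varphi .
\end{equation}
It is unique unless $|\varphi|=\pi/L$. In that case there are two lowest modes,
$q$ and $q'=q+2\pi/L$, and we call the flux \emph{degenerate}. We use the current
operator of Ref.~\cite{Jiang2025},
\begin{equation}
I=i\sum_n(a_n^\dagger a_{n+1}-{\rm H.c.})=\sum_p2\tilde n_p\sin p .
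\end{equation}

Table~\ref{tab} gives the phase diagram of the trimer that we derive below.
Multiplying $a_n$ and $\sigma_n^-$ by $e^{2\pi in/L}$ shifts $\theta$ by $2\pi/L$.
The USP and the two halves of the CFSP are therefore unitarily equivalent, and
their spectra must agree.

\begin{table}[h]
\caption{Ground states of the trimer for $g^2>\omega\omega_0$ and large finite
$\eta$. For $g^2<\omega\omega_0$ the ground state is the vacuum at every $\eta$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Hopping phase & Condensed mode & $\lim_{\eta\to\infty}\langle I\rangle/K$
& Lowest level at fixed $K$\\ \hline
$-2\pi/3<\theta<0$ & $2\pi/3$ & $\sqrt3$ & nondegenerate\\
$0<\theta<2\pi/3$ & $-2\pi/3$ & $-\sqrt3$ & nondegenerate\\
$2\pi/3<|\theta|\leq\pi$ & $0$ & $0$ & nondegenerate\\
$\theta=0$ & $2\pi/3$ or $-2\pi/3$ & $\sqrt3$ or $-\sqrt3$
& exact doublet if $3\nmid K$\\
$\theta=\pm2\pi/3$ & $0$ or $\mp2\pi/3$ & $0$ or $\mp\sqrt3$
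& exact doublet if $3\nmid K$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Normal phase}

The lowest energy with one excitation is $\mu=e(1)$, the smaller root of
$(\omega-\mu)(\omega_0-\mu)=g^2$. In particular $h-\mu>0$. In vector notation,
with $A=a+g(h-\mu)^{-1}\sigma^-$, we have
\begin{equation}
H-\mu N_{\rm tot}=A^\dagger(h-\mu)A
+\sigma^+\left[\omega_0-\mu-g^2(h-\mu)^{-1}\right]\sigma^- .
\end{equation}
The matrix in brackets has lowest eigenvalue zero, so $H\geq\mu N_{\rm tot}$.
The energy $\mu$ changes sign at
\begin{equation}
g_c=\sqrt{\omega\omega_0}.
\end{equation}
For $g<g_c$ the vacuum is thus the unique ground state, and the gap is exactly
$\mu$, which vanishes linearly at $g_c$. For $g>g_c$ every ground state has
$K\geq1$. The threshold found for $\eta\to\infty$ in
Refs.~\cite{Hwang2016,Jiang2025} is therefore exact for every $\eta$ and every $h$.

\section{Superradiant phases}

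We measure the distance from threshold by $\zeta=(g^2-g_c^2)/\omega^2>0$.

(1) \emph{Mean-field minima.} Take coherent photon states with amplitudes
$\alpha_n$ and minimize over the atoms. The energy is
\begin{equation}
\mathcal E(\alpha)=\alpha^\dagger h\alpha+\sum_nv(|\alpha_n|^2),\qquad
v(y)=\tfrac12\left(\omega_0-\sqrt{\omega_0^2+4g^2y}\right),
\end{equation}
where $v$ is strictly convex. In the manner of Luttinger and Tisza~\cite{LT}, we
rewrite it as
\begin{equation}
\mathcal E=E_{\rm MF}+\alpha^\dagger(h-\omega)\alpha+\frac{\omega}{4g^2}
\sum_n\left(\sqrt{\omega_0^2+4g^2|\alpha_n|^2}-\frac{g^2}{\omega}\right)^2,
\qquad E_{\rm MF}=-\frac{L\omega^3\zeta^2}{4g^2}.
\end{equation}
The last two terms are nonnegative. On a ring both vanish for
\begin{equation}
\alpha_n=\sqrt{\bar n}\,e^{-inq},\qquad
\bar n=\frac{\eta}{4g_1^2}\left(\frac{g^4}{g_c^4}-1\right).
\label{wave}
\end{equation}
Up to an overall phase, and the choice between $q$ and $q'$ at a degenerate flux,
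there are no other global minima. Indeed, for $L\geq3$ the modulus of
$ze^{-inq}+z'e^{-inq'}$ is independent of $n$ only if $zz'=0$.

(2) \emph{Bounds at finite frequency ratio.} The operator
$R_n=\delta\sigma_n^z/2+g(a_n^\dagger\sigma_n^-+\sigma_n^+a_n)$ obeys
$R_n^2=\delta^2/4+g^2N_n$, and
$H=T+\omega N_{\rm tot}+L\delta/2+\sum_nR_n$. In a sector $K\geq1$ we have
$\sum_nR_n^2=L\Delta^2/4$, which gives the exact identity
\begin{equation}
H=Le(\nu)+T+\frac1\Delta\sum_n\left(R_n+\frac\Delta2\right)^2 .
\label{sos}
\end{equation}
Since $e(\nu)\to\infty$ as $K\to\infty$, a ground state exists. We take it to
have definite $K$. Completing the square in $\Delta$ gives
\begin{equation}
Le(\nu)=E_{\rm MF}-B+\frac{L\omega}{4g^2}\left(\Delta-\frac{g^2}\omega\right)^2,
\qquad
B=\frac{L\omega^3(2\zeta+1)}{4g^2}\leq L\left(\frac\omega2
+\frac{\omega^2}{4\omega_0}\right).
\label{budget}
\end{equation}
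By the variational principle the ground-state energy obeys $E_g\leq E_{\rm MF}$.
The three nonnegative terms in Eqs.~(\ref{sos}) and~(\ref{budget}) therefore have
total expectation at most $B$. Hence
\begin{equation}
E_{\rm MF}-B\leq E_g\leq E_{\rm MF},\qquad
\langle G\rangle\leq\frac B\kappa,\qquad
\left|\Delta-\frac{g^2}\omega\right|\leq\omega\sqrt{2\zeta+1}.
\label{bounds}
\end{equation}
Moreover, $g^2(N_n-\nu)=(R_n-\Delta/2)(R_n+\Delta/2)$ and
$\|R_n\|\leq\sqrt L\,\Delta/2$, so
\begin{equation}
W\equiv\sum_n\langle(N_n-\nu)^2\rangle\leq\frac{(1+\sqrt L)^2\Delta^3B}{4g^4}.
\label{var}
\end{equation}

These bounds hold for all $\eta$ and all $g>g_c$. They apply to any lattice on
which $h$ has a lowest eigenvector of constant modulus. At fixed $g_1$ and large
$\eta$ they give $\nu=\bar n+O(\sqrt\eta)$, $W=O(\eta)$, and
$\langle G\rangle=O(1)$. Thus all cavities hold the same number of photons to
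relative accuracy $\eta^{-1/2}$.

The gap can be bounded by a double commutator, as in Ref.~\cite{Horsch1988}. We
have $[\tilde a_q^\dagger,[H,\tilde a_q]]=\omega$, so in a ground state
$\langle\tilde a_q^\dagger(H-E_g)\tilde a_q\rangle
+\langle\tilde a_q(H-E_g)\tilde a_q^\dagger\rangle=\omega$.
The lowest energies $E_{K\pm1}$ of the neighboring sectors then satisfy
\begin{equation}
\min(E_{K-1},E_{K+1})-E_g\leq\frac{\omega}{2\langle\tilde n_q\rangle+1}.
\label{gold}
\end{equation}
At a degenerate flux we use the more occupied of the two lowest modes. By
Eq.~(\ref{bounds}), the gap is $O(1/\eta)$ at every $\theta$ and every fixed
$g_1$ above threshold. None of the superradiant phases remains gapped.

(3) \emph{Excitation spectrum.} Fix the ring, a compact range of positive $g_1$,
and a constant $C_0$. We consider large $\eta$ and all sectors
$1\leq K\leq C_0\eta$. By Eq.~(\ref{bounds}) these contain the superradiant
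ground states if $C_0$ is large enough. For each nonzero lattice momentum $k$,
define
\begin{gather}
s=\frac{2g^4\nu}{\Delta^3},\qquad t_k=2J[\cos\varphi-\cos(\varphi-k)]\geq0,\qquad
\tau_k=\frac{t_k+t_{-k}}2=4J\cos\varphi\,\sin^2\frac k2>0,\nonumber\\
d_k=\sqrt{\tau_k(\tau_k+2s)}-\tau_k,\qquad \epsilon_k=t_k+d_k .
\label{eps}
\end{gather}
Let $\lambda_j(P)$ be the $j$th smallest of the numbers
\begin{equation}
\frac12\sum_kd_k+\sum_km_k\epsilon_k,\qquad m_k=0,1,2,\dots,\qquad
Kq+\sum_kkm_k=P \pmod{2\pi}.
\label{list}
\end{equation}
At a degenerate flux the lists built on $q$ and on $q'$ are merged.
Appendixes~A and~B prove that the $j$th eigenvalue of $H$ with quantum numbers
$K$ and $P$ is
\begin{equation}
E_j(K,P)=Le(K/L)+\lambda_j(P)\left[1+O(K^{-1/6})\right],\qquad
K_0\leq K\leq C_0\eta .
\label{spec}
\end{equation}
Here $j$ is fixed. Neither $K_0$ nor the error constant depends on $\eta$ or $g_1$.

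For bounded $K$, Appendix~A gives the lowest levels as
\begin{equation}
E=Ke(1)+\frac{g^4}{L\delta^3}\left[K(K-1)+2mm'\right]+O(\eta^{-3/2}),\qquad
P=mq+m'q'.
\label{small}
\end{equation}
The integers $m,m'\geq0$ add up to $K$, and $m'=0$ unless the flux is degenerate.
All other levels of the sector lie at least $\kappa/2$ higher.

These formulas determine the lowest level of every sector. Since $s$ is bounded,
$cs\leq d_k\leq s$ for some constant $c>0$. The entries of Eq.~(\ref{list}) with
all $m_k=0$ are thus $O(s)$, and all others are higher by at least $cs$. For large
$K_0$ the error in Eq.~(\ref{spec}) cannot close this gap. For $K<K_0$ and large
$\eta$, Eq.~(\ref{small}) selects $mm'=0$. Hence there is a single $\eta_0$ such
that, for $\eta\geq\eta_0$ and all $1\leq K\leq C_0\eta$:
\begin{itemize}
\item[(i)] At a nondegenerate flux the lowest level is nondegenerate and has
momentum $Kq$.
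\item[(ii)] At a degenerate flux the two lowest levels have momenta $Kq$ and
$Kq'$. All others are higher by at least a constant times $K/\eta$.
\end{itemize}

For the ground state at fixed $g_1$ above threshold, Eq.~(\ref{bounds}) gives
$2s\to\omega(1-g_c^4/g^4)$. The two excitation energies of the trimer at fixed
$K$ then become
\begin{equation}
\epsilon_{\pm2\pi/3}=\sqrt{3J\cos\varphi\left[3J\cos\varphi
+\omega(1-g_c^4/g^4)\right]}\mp\sqrt3J\sin\varphi .
\end{equation}

(4) \emph{Critical region.} Now keep $\zeta$ fixed as $\eta\to\infty$.
Equation~(\ref{bounds}) shows that $K$ stays bounded, and Eq.~(\ref{small}) becomes
\begin{equation}
E=\frac{\omega^2}{\omega_0}\left[-\zeta K+\frac{K(K-1)+2mm'}L\right]
+O(\eta^{-3/2}).
\end{equation}
If $L\zeta/2$ is not an integer, the ground state at large $\eta$ has
\begin{equation}
K=\lceil L\zeta/2\rceil .
\label{stairs}
\end{equation}
The transition is a staircase of level crossings, spaced by $O(1/\eta)$ in $g_1$,
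with the same form at every flux. The photon number stays finite in this region,
and its mean is the same on all sites in each momentum eigenstate. We do not find
the site-dependent divergences from which Ref.~\cite{Jiang2025} inferred the
universality class of the Rabi triangle.

\section{Quantum frustration}

(1) \emph{Three sites.} For the trimer at $\theta=0$, the minima~(\ref{wave}) are
the two $120^\circ$ configurations. A real stationary point $\alpha$, such as the
FSP, is not even a local minimum. To see this, write the stationarity condition
as $D\alpha=0$, where $D=h+{\rm diag}[v'(\alpha_n^2)]$ is real and symmetric.
Convexity of $v$ gives $\mathcal E(\beta)\geq\mathcal E(\alpha)+\beta^\dagger D\beta$
for all $\beta$. Since $\alpha$ is not a global minimum, $D$ has a negative
eigenvalue with a real eigenvector $\beta$. For small $r\neq0$,
\begin{equation}
\mathcal E(\alpha+ir\beta)=\mathcal E(\alpha)+r^2\beta^{\sf T}D\beta+O(r^4)
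<\mathcal E(\alpha).
\end{equation}

Changing the parameters cannot restore such a phase. Let $L\leq3$, let $h>0$ be
arbitrary, and allow $g$ and $\omega_0$ to depend on the site. Then
$\mathcal E(\alpha)=\mathcal F(\alpha\alpha^\dagger)$, where
$\mathcal F(X)={\rm Tr}(hX)+\sum_nv_n(X_{nn})$ is defined for all matrices
$X\geq0$. This function is convex, grows at infinity, and is strictly convex in
the diagonal of $X$. All its minimizers therefore have the same diagonal.

We now use the rank argument for correlation matrices~\cite{Li1994}. Let $X$ be a
minimizer of smallest rank, and suppose that this rank is at least two. The
Hermitian matrices supported on the range of $X$ form a real space of dimension
at least four. One of them, $Y\neq0$, thus has zero diagonal. Since $X+rY\geq0$
for small $r$ of either sign, minimality requires ${\rm Tr}(hY)=0$. Being
traceless, $Y$ has a negative eigenvalue. Increasing $r$ then leads to a minimizer
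of smaller rank, which is a contradiction.

Hence $\min\mathcal E=\min\mathcal F$, and all global minima of $\mathcal E$ have
the same photon numbers $|\alpha_n|^2$. With three sites or fewer, the mean-field
photon density respects every symmetry of the cluster.

(2) \emph{Four sites.} Take the trimer at $\theta=\pi/2$ and add a site $0$ with
$h_{0n}=-J$ for $n=1,2,3$. Set $\bar J=\sqrt3J$ and $\omega_+=\omega_c+\bar J$. Then
\begin{equation}
h_{mn}=\omega_+\delta_{mn}-\bar J\langle u_m|u_n\rangle,\qquad u_0=(1,0),\qquad
u_{n}=(1,\sqrt2e^{-2\pi in/3})/\sqrt3\quad(n=1,2,3).
\end{equation}
The Bloch vectors $\mathbf e_n$ of the four spinors form a regular tetrahedron.
Its rotations permute the $u_n$ up to phases, which can be absorbed in $a_n$ and
$\sigma_n^-$. All four sites are therefore equivalent. The lowest frequency is
$\omega=\omega_c-\bar J$.

To minimize $\mathcal E$ for $g>g_c$, introduce an auxiliary spinor $\xi$ through
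\begin{equation}
-\bar J\Big\|\sum_n\alpha_nu_n\Big\|^2=\min_\xi\Big[\|\xi\|^2/\bar J
-2\,{\rm Re}\sum_n\alpha_n\langle\xi|u_n\rangle\Big].
\end{equation}
At a joint minimum $\xi=\bar J\sum_n\alpha_nu_n$, and $\alpha\neq0$ because
$\min\mathcal E<0$. Also $\xi\neq0$. Otherwise, reversing the sign of one nonzero
$\alpha_n$ would give a joint minimum that violates this relation.

Minimizing first over $\alpha$ gives each $\alpha_n$ the phase of
$\langle u_n|\xi\rangle$ and leaves
\begin{equation}
\|\xi\|^2/\bar J+\sum_nF(|\langle u_n|\xi\rangle|^2),\qquad
F(Y)=\min_{y\geq0}\left[\omega_+y+v(y)-2\sqrt{Yy}\right].
\end{equation}
For $Y>0$ the bracket is strictly convex and has a unique minimum at some $y>0$.
In terms of $\Lambda=\omega_++v'(y)\in(0,\omega_+)$, this minimum obeys
\begin{equation}
Y=\Lambda^2y,\qquad
y=\frac1{4g^2}\left[\frac{g^4}{(\omega_+-\Lambda)^2}-\omega_0^2\right],\qquad
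F'(Y)=-\frac1\Lambda .
\end{equation}
Both $\Lambda^2$ and $y$ are positive and have positive first and second
derivatives in $\Lambda$, so the same is true of $Y$. As a function of $1/\Lambda$,
$Y$ then has negative first derivative and positive second derivative. So does
the inverse function. Therefore $F'''(Y)<0$.

The direction of $\xi$ now follows by Hermite interpolation, a method used for
the tetrahedron in quantum measurement theory~\cite{Slom2016}. Let $\mathbf m$ be
the unit Bloch vector of $\xi$ and let $z_n=\mathbf e_n\cdot\mathbf m$. We must
minimize $\sum_nf(z_n)$, where $f(z)=F(\|\xi\|^2(1+z)/2)$. Let $f_2$ be the
quadratic that agrees with $f$ at $z=1$ and is tangent to it at $z=-1/3$. For each
$z\in[-1,1]$ there is a $z_*\in(-1,1)$ with
\begin{equation}
f(z)-f_2(z)=\tfrac16f'''(z_*)(z+\tfrac13)^2(z-1)\geq0 .
\end{equation}
Equality holds only at $z=1$ and $z=-1/3$. Since $\sum_nz_n=0$ and
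$\sum_nz_n^2=4/3$, the sum $\sum_nf_2(z_n)$ does not depend on $\mathbf m$. The
minimum is thus attained exactly when $\mathbf m$ is one of the four $\mathbf e_n$.

For $\mathbf m=\mathbf e_0$ we obtain, up to a phase,
\begin{equation}
\alpha=(\sqrt{y_0},\sqrt{y_1},\sqrt{y_1},\sqrt{y_1}),\qquad y_0>y_1>0,
\label{bright}
\end{equation}
because $y$ increases with $Y$. The energy of this configuration is
$\omega_c(y_0+3y_1)-6J\sqrt{y_0y_1}+v(y_0)+3v(y_1)$, which is strictly convex. The
photon numbers are therefore the unique positive solution of
\begin{equation}
\omega_c+v'(y_0)=\bar Je^{x},\qquad \omega_c+v'(y_1)=\bar Je^{-x},\qquad
y_0=3e^{-2x}y_1 .
\label{tet}
\end{equation}
For every $g>g_c$ there are exactly four minima up to a phase, one for each choice
of the bright cavity. The ratio $y_0/y_1$ tends to $3$ at threshold.

The quantum ground states share this pattern. Let $Q(\alpha)$ be the normalized
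Husimi distribution of the photons in any ground state. Antinormal ordering of
$H$, as in Ref.~\cite{Hepp1973}, gives $E_g\geq\int Q\,\mathcal E-{\rm Tr}\,h$.
Together with $E_g\leq\min\mathcal E$, this yields
\begin{equation}
\int Q\,(\mathcal E-\min\mathcal E)\leq4\omega_c .
\end{equation}
At fixed $g_1$, the function $\mathcal E(\sqrt\eta\,\beta)/\eta$ is independent of
$\eta$ and grows at infinity. Hence $\alpha/\sqrt\eta$ lies within any fixed
distance of the four circles of minima with probability $1-O(1/\eta)$.

We finally compute the soft mode in the harmonic approximation of
Ref.~\cite{Jiang2025}, which quantizes the second-order expansion of $\mathcal E$.
Around Eq.~(\ref{bright}), the modes $p=\pm2\pi/3$ of the three dim cavities
decouple from the rest. With $s_1=y_1v''(y_1)$, their energies are
\begin{equation}
\epsilon_\pm=\sqrt{\bar Je^{-x}(\bar Je^{-x}+2s_1)}\pm\bar J .
\end{equation}
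Let $\varrho=g^2/g_c^2-1$ be small. The sum of the first two equations
in~(\ref{tet}) gives $s_1=\omega\varrho/2+O(\varrho^2)$. Their difference gives
$s_1=\bar Jx(1+3x)+3s_1^2/\omega+O(\varrho^3)$, where we used
$v'''/v''^2=-3/\omega+O(\varrho)$. The linear terms in $\epsilon_-$ cancel, and
\begin{equation}
\epsilon_-=3\bar Jx^2+\frac{3s_1^2}\omega+O(\varrho^3)
=\frac{\sqrt3\,\omega\omega_c}{4J}\varrho^2+O(\varrho^3).
\label{two}
\end{equation}
This mode, which accompanies the Goldstone mode, has exponent $2$ above threshold
and exponent $1$ below it. The corresponding exponents of the frustrated Dicke
trimer are $1$ and $1/2$~\cite{Zhao2022}.

\section{Photon current and chirality}

We return to the ring at a degenerate flux. Occupying both lowest modes would
modulate the photon density, which Eq.~(\ref{var}) forbids. To make this
quantitative, consider
\begin{equation}
\rho=\sum_ne^{2\pi in/L}a_n^\dagger a_n=\sum_p\tilde a_p^\dagger\tilde a_{p+2\pi/L}.
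\end{equation}
The term $p=q$ is $\tilde a_q^\dagger\tilde a_{q'}$. Each of the other $L-1$ terms
contains a mode counted by $G$, so
$\sum_{p\neq q}(\tilde n_p+1)\tilde n_{p+2\pi/L}\leq K(G+1)$. For a normalized state
$\Psi$ with at most $K$ photons, the triangle and Cauchy-Schwarz inequalities give
\begin{equation}
\langle\tilde n_q\tilde n_{q'}\rangle^{1/2}\leq\|\rho\Psi\|
+\sqrt{(L-1)K\langle G+1\rangle}.
\label{excl}
\end{equation}
Writing $a_n^\dagger a_n=N_n-(1+\sigma_n^z)/2$ and using Parseval's identity gives
$\|\rho\Psi\|\leq\sqrt{LW/2}+L/2$. At fixed $g_1$ above threshold, a ground state
thus has $\langle\tilde n_q\tilde n_{q'}\rangle=O(\eta)$. For the trimer at
$\theta=0$ we have $I^2=3[(\tilde n_q+\tilde n_{q'})^2-4\tilde n_q\tilde n_{q'}]$
and $\tilde n_q+\tilde n_{q'}\geq K-3-G$. Therefore
\begin{equation}
\langle I^2\rangle=3K^2\left[1-O(1/\eta)\right].
\end{equation}
The current has asymptotically its largest possible magnitude in every ground
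state. In contrast, a coherent state with real displacements has
$\langle I^2\rangle=O(\eta)$.

The bounds are effective at the parameters of Ref.~\cite{Jiang2025}, namely
$\eta=10^3$, $J=0.05\omega_c$, and $g_1=1.2$. At $\theta=0$ and in units of
$\omega_c$, we have $\omega=0.95$, $\kappa=0.15$, $g^2=1440$, and $B<0.486$.
Equations~(\ref{bounds}) and~(\ref{var}) give $628\leq K\leq726$,
$\langle G\rangle<3.24$, and $W<1620$. Then Eq.~(\ref{excl}) gives
$\langle\tilde n_q\tilde n_{q'}\rangle<0.04K^2$, while
$\langle(\tilde n_q+\tilde n_{q'})^2\rangle>0.98K^2$. Hence
\begin{equation}
\langle I^2\rangle^{1/2}>0.9\times\sqrt3K .
\label{ninety}
\end{equation}

We next determine the degeneracy. At a degenerate flux $2\theta=q+q'$ modulo
$2\pi$. The map $a_n\to e^{-in(q+q')}a_{-n}$, applied also to $\sigma_n^-$, is then
a symmetry of $H$. It sends $P$ to $K(q+q')-P$ and so exchanges the momenta $Kq$
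and $Kq'$. These are distinct precisely when $L\nmid K$. By statement~(ii) of
Sec.~IV, the lowest level of each such sector is \emph{exactly twofold degenerate}
for $\eta\geq\eta_0$.

Appendix~B shows that the member of momentum $Kq$ has
$\langle\tilde n_q\rangle/K\to1$ as $\eta\to\infty$, uniformly in $K$. The same
holds for the lowest state at a nondegenerate flux. In both cases
$\langle I\rangle/K\to2\sin q$, which completes Table~\ref{tab}.

For the trimer at $\theta=0$, the two members carry opposite currents and are
exchanged by time reversal. Chirality therefore needs no complex hopping. Since
$\partial_\theta H=JI$ at $\theta=0$, the ground-state energy has a cusp there, and
the current jumps already at finite $\eta$. This happens on every step of the
staircase~(\ref{stairs}) with $3\nmid K$.

\section{Discussion and Conclusions}

Chiral currents have been measured in three-site superconducting
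rings~\cite{Roushan2017}. For the JC trimer at $\theta=0$, the mean current is not
a sufficient test, because it also vanishes in an equal superposition of the two
chiralities. The second moment~(\ref{ninety}) distinguishes the true ground state
from the FSP.

Our results have the following limits. Equations~(\ref{bounds})--(\ref{gold}) and
(\ref{excl}) have explicit constants, but we have not evaluated $\eta_0$, which
depends on the ring, its flux, and the range of $g_1$. We have not computed the
splitting of the lowest pair when $L$ divides $K$. Equation~(\ref{two}) is a
harmonic result, whereas the density pattern of the tetrahedron is proved for the
quantum ground states. Losses are not included.

In summary, a JC ring condenses into a running wave of uniform density at every
flux. At a degenerate flux, frustration appears as a choice between two such
waves, with an exact degeneracy when $L\nmid K$. A symmetry-breaking photon
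density requires four sites, and the tetrahedron realizes it throughout its
superradiant phase.

\appendix
\section{Reduction to Interacting Bosons}

In both appendixes $\omega_c=1$ and $1\leq K\leq C_0\eta$. Positive constants $c$
and $C$ depend only on $h$, $j$, $C_0$, and the range of $g_1$. For large $\eta$,
the quantities $\delta$, $g^2$, and $\Delta_m$ with $m\leq K$ lie between $c\eta$
and $C\eta$. Thus $cK/\eta\leq s\leq CK/\eta$. We repeatedly use, for $0<r<1$,
\begin{equation}
(1-r)\|\Phi\|^2-r^{-1}\|\Phi'\|^2\leq\|\Phi+\Phi'\|^2
\leq(1+r)\|\Phi\|^2+2r^{-1}\|\Phi'\|^2 .
\label{young}
\end{equation}

The operator $H-T$ is a sum of independent JC models. Their lower polaritons have
energies $e(m)$ and vectors $(p_m-z_m\sigma^+a)|m,\downarrow\rangle$. Here
$p_m=\cos\vartheta_m$, $z_m\sqrt m=\sin\vartheta_m$, and
$\tan2\vartheta_m=2g\sqrt m/\delta$, with $z_0=g/\delta$. Both $p_m$ and
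$z_m\delta/g$ are smooth functions of the bounded variable $g^2m/\delta^2$. Hence
$z_m=O(\eta^{-1/2})$, $p_{m+1}-p_m=O(\eta^{-1})$, and
$z_{m+1}-z_m=O(\eta^{-3/2})$.

Let $V$ be the isometry that maps the number states of bosons $c_n$ to products of
lower polaritons. It commutes with translations. On site $n$,
\begin{align}
(a_nV-Vc_n)|m\rangle&=\sqrt m\left[p_m-p_{m-1}-(z_m-z_{m-1})\sigma^+a\right]
|m-1,\downarrow\rangle,\\
(a_n^\dagger V-Vc_n^\dagger)|m\rangle&=\sqrt{m+1}\,(p_m-p_{m+1})
|m+1,\downarrow\rangle+\left[(m+1)z_{m+1}-mz_m\right]|m,\uparrow\rangle .
\end{align}
Different $m$ give orthogonal vectors. The two operators therefore have norms
$O(\sqrt K/\eta)$ and $O(\eta^{-1/2})$ on the sectors considered. Write a state of
sector $K$ as $\Psi=V\Phi+\Psi_\perp$ with $V^\dagger\Psi_\perp=0$. The first
estimate and the adjoint of the second give
\begin{equation}
\|V^\dagger a_n\Psi-c_n\Phi\|\leq C\sqrt K\,\eta^{-1}\|\Phi\|
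+C\eta^{-1/2}\|\Psi_\perp\| .
\label{inter}
\end{equation}

We keep the symbols $T$, $G$, $\rho$, and $\tilde n_p$ for the bosons. On the
$K$-boson space define
\begin{equation}
H_B=T+\sum_ne(c_n^\dagger c_n)-Le(\nu)=T+\sum_nw(c_n^\dagger c_n),\qquad
w(m)=\frac{(\Delta_m-\Delta)^2}{4\Delta}.
\end{equation}
The second form follows from $w(m)=e(m)-e(\nu)-e'(\nu)(m-\nu)$.

Let $H'=H-Le(\nu)$. The operator $H'-T$ preserves the range of $V$ and acts there
as $\sum_nw$. On the complement it is at least $\delta$, because some site holds
an upper polariton. Also $\langle T\rangle=\|(h-\omega)^{1/2}a\Psi\|^2$, and this
norm cannot increase if $a_n$ is replaced by $V^\dagger a_n$. Using
Eq.~(\ref{young}) with $r=\eta^{-1/2}$, we obtain
\begin{align}
\langle V\Phi|H'|V\Phi\rangle&\leq(1+r)\langle\Phi|H_B|\Phi\rangle+Crs\|\Phi\|^2,\\
\langle\Psi|H'|\Psi\rangle&\geq(1-r)\langle\Phi|H_B|\Phi\rangle-Crs\|\Phi\|^2
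+(\delta-Cr)\|\Psi_\perp\|^2 .
\label{lower}
\end{align}
Let $\beta_j$ be the $j$th eigenvalue of $H_B$ at momentum $P$. Whenever
$\beta_j\leq C$, the min-max principle gives
\begin{equation}
E_j(K,P)=Le(\nu)+\beta_j+O\big(\eta^{-1/2}(\beta_j+s)\big).
\label{red}
\end{equation}

For bounded $K$ we have $e(m)=me(1)+g^4m(m-1)/\delta^3+O(\eta^{-2})$. Up to a
constant, $H_B$ is then the fixed finite matrix $T$ plus a perturbation of order
$1/\eta$. The kernel of $T$ is spanned by the states with $m$ bosons in $q$ and
$m'$ in $q'$. Moving one or two bosons between these modes changes the momentum,
since $L\geq3$. The projection of $\sum_nc_n^{\dagger2}c_n^2$ onto the kernel is
therefore diagonal, with entries $[K(K-1)+2mm']/L$. First-order perturbation
theory has error $O(\eta^{-2})$. Together with Eqs.~(\ref{lower}) and~(\ref{red}),
it proves Eq.~(\ref{small}) and the separation of the remaining levels.

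\section{Spectrum at Large Excitation Number}

We use the method of removing the condensate and localizing the number of excited
particles, developed for Bose gases in Ref.~\cite{Lewin2015}. Here the errors must
remain small compared with $s$ as $s\to0$, and there may be two condensates.

(1) \emph{Quadratic Hamiltonian.} We have exactly
\begin{equation}
H_B=T+\frac s2\sum_nZ_n^2,\qquad
Z_n=\frac{2\Delta}{\Delta+\Delta_{c_n^\dagger c_n}}X_n,\qquad
X_n=\frac{c_n^\dagger c_n-\nu}{\sqrt\nu}.
\end{equation}
From $\Delta_m^2-\Delta^2=4g^2(m-\nu)$, $\Delta^2\geq4g^2\nu$, and
$\Delta_m\leq\sqrt L\Delta$, we get $|Z_n-X_n|\leq X_n^2/\sqrt\nu$ and
$|X_n|\leq C|Z_n|$.

Let $\mathcal H_q$ be the Fock space of the modes other than $q$, with number
operator $M_q$. We identify the $K$-boson space with its subspace $M_q\leq K$ by
putting the remaining bosons in mode $q$. With
$b_n=L^{-1/2}\sum_{k\neq0}e^{-ink}\tilde c_{q+k}$, this gives
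\begin{equation}
X_n=\sqrt{1-M_q/K}\,b_n+b_n^\dagger\sqrt{1-M_q/K}
+\frac{b_n^\dagger b_n-M_q/L}{\sqrt\nu}.
\label{X}
\end{equation}
We compare $H_B$ with
\begin{equation}
H_Q=T+\frac s2\sum_nx_n^2
=\sum_{k\neq0}\left[(t_k+s)\tilde n_{q+k}
+\frac s2\left(\tilde c_{q+k}\tilde c_{q-k}+{\rm H.c.}\right)+\frac s2\right],
\qquad x_n=b_n+b_n^\dagger .
\end{equation}
At a degenerate flux, $H_Q$ denotes the direct sum of the operators on
$\mathcal H_q$ and $\mathcal H_{q'}$. Since $\tau_k>0$, a Bogoliubov transformation
of each pair $\pm k$ gives the spectrum~(\ref{list}).

(2) \emph{Number of excited bosons.} At a nondegenerate flux set $\gamma=1$ and
$M=M_q$. At a degenerate flux set $\gamma=s$. In that case let
$M=\min(M_q,M_{q'})$ on the $K$-boson space, and let $M$ be the number operator of
each summand on $\mathcal H_q\oplus\mathcal H_{q'}$. We claim that, in normalized
states,
\begin{equation}
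\lambda_j(P)\leq C\gamma,\qquad
\langle M\rangle\leq C(1+\langle H_B\rangle/\gamma),\qquad
\langle M\rangle\leq C(1+\langle H_Q\rangle/\gamma).
\label{apriori}
\end{equation}
At a nondegenerate flux this follows from $\epsilon_k\leq C$ and $T\geq\kappa M$.

At a degenerate flux, the mode $k=2\pi/L$ of $\mathcal H_q$ has $t_k=0$ and
$\epsilon_k\leq s$. Its quanta reach every momentum, which proves the first bound.
For the other two, note first that $G\leq T/\kappa\leq CT/s$.

For $H_B$ we have
$\|\rho\Phi\|^2\leq L\nu\sum_n\|X_n\Phi\|^2\leq CK\langle H_B\rangle/s$.
Equation~(\ref{excl}) then gives
$\langle\tilde n_q\tilde n_{q'}\rangle\leq CK(1+\langle H_B\rangle/s)$. The second
bound follows from
\begin{equation}
M=G+\min(\tilde n_q,\tilde n_{q'})\leq2G+2\tilde n_q\tilde n_{q'}/K .
\end{equation}

For $H_Q$ on $\mathcal H_q$, the operator
$\tilde c_{q'}+\tilde c_{q-2\pi/L}^\dagger$ is a Fourier component of $x_n$, and
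the mode $q-2\pi/L$ is counted by $G$. Hence
$\langle\tilde n_{q'}\rangle^{1/2}\leq(2\langle H_Q\rangle/s)^{1/2}
+\langle G+1\rangle^{1/2}$. Since $M=G+\tilde n_{q'}$, the third bound follows.
The space $\mathcal H_{q'}$ is treated in the same way.

(3) \emph{Comparison of the spectra.} Let $M_0=K^{1/3}$. Let the function $\chi$
equal one below $M_0$, vanish above $2M_0$, and be linear in between. Define
$\Gamma\Phi=\chi(M_q)\Phi$, or $\Gamma\Phi=\chi(M_q)\Phi\oplus\chi(M_{q'})\Phi$ at
a degenerate flux. Because $M_q+M_{q'}\geq K$, the two cutoffs have disjoint
supports for large $K$. Thus $\|\Gamma\|\leq1$, and both $1-\Gamma^\dagger\Gamma$
and $1-\Gamma\Gamma^\dagger$ are bounded by $M/M_0$. The map $\Gamma$ intertwines
$T$ and preserves the momentum.

On states with $M_q\leq2M_0+2$, the operators $b_n$ and $b_n^\dagger$ have norm
$O(\sqrt{M_0})$. Equation~(\ref{X}) therefore gives
\begin{equation}
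\|\chi(Z_n-X_n)\|\leq\frac{\|X_n^2\chi\|}{\sqrt\nu}\leq\frac{CM_0}{\sqrt K},\qquad
\|\chi(X_n-x_n)\|\leq\frac{CM_0}{\sqrt K},\qquad
\|[\chi,x_n]\|\leq\frac C{\sqrt{M_0}} .
\end{equation}
Hence $\|\Gamma Z_n-x_n\Gamma\|\leq Cr$, where now $r=K^{-1/6}$. Applying
Eq.~(\ref{young}) to this estimate and to its adjoint yields
\begin{equation}
\Gamma H_B\Gamma^\dagger\leq(1+r)H_Q+Crs,\qquad
\Gamma^\dagger H_Q\Gamma\leq(1+r)H_B+Crs .
\label{compare}
\end{equation}

Apply $\Gamma^\dagger$ to the span of the first $j$ eigenvectors of $H_Q$ with
momentum $P$. By Eq.~(\ref{apriori}), squared norms change by a factor
$1-O(K^{-1/3})$. The min-max principle gives $\beta_j\leq(1+Cr)\lambda_j+Crs$. In
particular $\beta_j\leq C\gamma$. We may thus apply the same argument to $\Gamma$
and the eigenvectors of $H_B$, which gives $\lambda_j\leq(1+Cr)\beta_j+Crs$. Since
$\lambda_j\geq cs$, we conclude that $\beta_j=\lambda_j[1+O(r)]$. Inserting this
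in Eq.~(\ref{red}) and using $\eta^{-1/2}\leq Cr$ proves Eq.~(\ref{spec}).

(4) \emph{Condensate fraction.} Let $\Psi=V\Phi+\Psi_\perp$ be the normalized
lowest state with $P=Kq$. At a degenerate flux assume that $L\nmid K$.
Equations~(\ref{lower}) and~(\ref{red}) give $\|\Psi_\perp\|^2=O(1/\eta)$ and
$\langle\Phi|H_B|\Phi\rangle\leq\beta_1+C\eta^{-1/2}s$.

For large $K$, Eqs.~(\ref{apriori}) and~(\ref{compare}) show that $\Gamma\Phi$ has
squared norm $1-O(r^2)$ and energy at most $\lambda_1+Crs$. The lowest state of
$\mathcal H_{q'}$ has momentum $Kq'\neq P$, so $H_Q\geq\lambda_1+cs$ on the part of
$\mathcal H_{q'}$ with momentum $P$. The weight of $\Gamma\Phi$ there is thus
$O(r)$. It follows that $M_q\leq2K^{1/3}$ with probability $1-O(r)$, and so
$\|\tilde c_q\Phi\|^2\geq K(1-Cr)$.

For bounded $K$, the gap above $\beta_1$ at momentum $P$ is at least $c/\eta$. The
perturbation theory of Appendix~A then shows that $\Phi$ tends, up to a phase, to
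the state with all bosons in $q$.

In both cases Eq.~(\ref{inter}) gives
$\|\tilde a_q\Psi\|\geq\|\tilde c_q\Phi\|-C\eta^{-1/2}$. For a given tolerance, we
first fix the value of $K$ that separates the two cases and then take $\eta$
large. This proves that $\langle\tilde n_q\rangle/K\to1$ uniformly in $K$.

\end{document}
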